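\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\class}{\mathsf}
\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\B}[1]{\alg{B}_{#1}}
\newcommand{\DL}[1]{\class{DL}_{#1}}
\newcommand{\BA}[1]{\class{BA}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Filter classes of upsets via maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  P\v{r}enosil proved that a non-trivial proper class of upsets of distributive lattices which is closed under homomorphic preimages, intersections, and directed unions is the class of all $n$-filters for some $n$. We give a short proof of this theorem. It rests on a single lemma, in which we take an ideal maximal among those disjoint from a given upset and count how many elements outside the ideal can have their pairwise meets inside it. The same lemma yields the representation of $n$-filters as intersections of prime $n$-filters, the description of prime $n$-filters, and the classification of the finitary filter classes of upsets of Boolean algebras generated by prime upsets.
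\end{abstract}

\maketitle

\section{Introduction}

  A filter on a distributive lattice can be separated from a disjoint ideal by a homomorphism into the two-element lattice. This can be proved by enlarging either the filter or the ideal as far as possible, and it makes little difference which of the two one picks.

  The choice does matter for the \emph{$n$-filters} of P\v{r}enosil~\cite{prenosil}. These are the upward closed sets (upsets) which contain the meet of a non-empty finite set whenever they contain the meets of its non-empty subsets of size at most $n$. The basic example is the upset $P_n$ of non-zero elements of the Boolean lattice $\B{n}$ with $n$ atoms. It is shown in~\cite{prenosil} that on distributive lattices
\begin{align*}
  & \text{$n$-filters $=$ intersections of prime $n$-filters,} \\
  & \text{prime $n$-filters $=$ homomorphic preimages of $P_n$.}
\end{align*}
  The main theorem of that paper concerns \emph{finitary filter classes}, i.e.\ classes of upsets closed under homomorphic preimages, intersections, and directed unions. It says that, apart from the class of total upsets and the class of all upsets, each such class consists of the $n$-filters for some $n$. Over Boolean algebras the same holds for classes generated by prime upsets.

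  Can all of this be obtained from one argument? We show that it can, provided that one enlarges the ideal rather than the $n$-filter. Let $F$ be any upset and let $I$ be a non-empty ideal maximal among those disjoint from $F$. Consider elements $u_1, \dots, u_k$ outside $I$ whose pairwise meets lie in $I$. If there are $n+1$ such elements, they define a homomorphism \emph{from} $\B{n+1}$ which pulls $F$ back to $P_{n+1}$. If not, a longest such sequence defines a homomorphism \emph{into} $\B{n}$ which separates $F$ from $I$. This dichotomy (Lemma~\ref{lemma: dichotomy}) gives both displayed statements (Corollaries~\ref{cor: prime} and~\ref{cor: separation}), and it shows that
\begin{align*}
  \text{$F$ is an $n$-filter $\iff$ $P_{n+1}$ is not a homomorphic preimage of $F$.}
\end{align*}
  A filter class which contains $P_n$ but not $P_{n+1}$ is therefore the class of $n$-filters, and the classifications follow (Theorems~\ref{thm: lattices} and~\ref{thm: boolean}). The only result we use without proof is Zorn's lemma.

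  In~\cite{prenosil} these steps require separate arguments. Prime $n$-filters are first decomposed into filters and then into prime filters. Separation is proved either by an ultraproduct reduction to finite Boolean lattices, or by describing generated $n$-filters through a common refinement lemma and carrying out a case analysis. The classification then passes through free distributive lattices and, for Boolean algebras, through a family of splitting implications. The dichotomy replaces all of these arguments. We do not revisit the further results of~\cite{prenosil}, such as those on semilattices.

  The theorems below, the facts of Section~\ref{sec: basic}, and the plan of classifying filter classes according to which upsets $P_n$ they contain all come from~\cite{prenosil}. The second case of the dichotomy is a classical argument about uniform (Goldie) dimension, for which see~\cite{gp} in the setting of modular lattices. In substance it describes the finite intersections of prime ideals, a topic treated by Hindman~\cite{hindman} and Cornish~\cite{cornish}. Pairwise meets are also used in~\cite[Section~3.1]{prenosil} for upsets already known to be prime. What we add is the observation that a maximal ideal makes this argument applicable to an arbitrary upset, and that when the argument fails it produces exactly the homomorphism which the classification needs.

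  A closely related problem arises in modal logic. The weakly aggregative logics of Schotch and Jennings~\cite{sj} are based on the axioms
\begin{align*}
  \Box p_0 \wedge \dots \wedge \Box p_n \rightarrow \Box \bigvee_{i < j} (p_i \wedge p_j),
\end{align*}
  and proving their completeness involves separation by a union of $n$ ultrafilters. Apostoli and Brown~\cite{ab} proved completeness using hypergraph colourings. Nicholson, Jennings, and Sarenac~\cite{njs} gave a simpler proof, which still relies on a combinatorial analysis of families of sets (see~\cite{lwd} for an account of both). No such analysis is needed here.

\section{Basic facts about $n$-filters and filter classes}
\label{sec: basic}

  All lattices are distributive and non-empty. They need not have bounds, and homomorphisms are only required to preserve binary meets and joins. Filters and ideals may be empty or total (equal to the whole lattice). An upset is \emph{prime} if its complement is an ideal. A \emph{homomorphic preimage} of an upset $F$ of $\alg{L}$ is an upset $f^{-1}[F]$, where $f\colon \alg{M} \to \alg{L}$ is any homomorphism. For $n \geq 0$ we take $\B{n}$ to be the lattice of subsets of $[n] \assign \{ 1, \dots, n \}$ and $P_n \assign \B{n} \setminus \{ \emptyset \}$.

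  We write $Y \subseteq_n X$ if $Y \subseteq X$ and $1 \leq |Y| \leq n$. For $n \geq 1$, an upset $F$ of $\alg{L}$ is an \emph{$n$-filter} if every non-empty finite $X \subseteq \alg{L}$ satisfies
\begin{align*}
  \bigwedge Y \in F \text{ for all } Y \subseteq_n X \implies \bigwedge X \in F.
\end{align*}
  The \emph{$0$-filters} are the empty and the total upsets. Clearly each $n$-filter is an $(n+1)$-filter.

  In a class of upsets, each upset is taken together with its lattice. A \emph{filter class} is a class of upsets closed under homomorphic preimages and under arbitrary intersections of upsets of the same lattice (the empty intersection being the total upset). It is \emph{finitary} if it is also closed under directed unions, and \emph{trivial} if all of its members are total. Following~\cite{prenosil}, we write $\DL{n}$ for the class of $n$-filters, $\DL{\infty}$ for the class of all upsets, and $\DL{\omega}$ for the class of intersections of homomorphic preimages of upsets of finite lattices.

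\begin{fact} \label{fact: class}
  $\DL{n}$ is a finitary filter class.
\end{fact}

\begin{proof}
  This is clear for $n = 0$. For $n \geq 1$, each instance of the defining implication is preserved by intersections and, having finitely many premises, by directed unions. Homomorphic preimages of $n$-filters are $n$-filters because a homomorphism $f$ preserves non-empty finite meets and each $Z \subseteq_n f[X]$ has the form $f[Y]$ for some $Y \subseteq_n X$.
\end{proof}

\begin{fact} \label{fact: union}
  A union of $n$ filters is an $n$-filter. In particular, every upset generated by $n$ elements, such as $P_n$, is an $n$-filter.
\end{fact}

\begin{proof}
  For $n = 0$ the union is empty. Otherwise, suppose that $\bigwedge X$ lies in none of the filters $F_1, \dots, F_n$. Pick $x_i \in X \setminus F_i$ for each $i$. Then $x_1 \wedge \dots \wedge x_n$ also lies in none of them.
\end{proof}

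\begin{fact} \label{fact: not}
  $P_{n+1}$ is not an $n$-filter.
\end{fact}

\begin{proof}
  $P_1$ is neither empty nor total. For $n \geq 1$, the $n+1$ coatoms of $\B{n+1}$ have empty intersection, while any $n$ of them have a common element.
\end{proof}

\section{Homomorphisms from $\B{n+1}$ and into $\B{n}$}

  We now prove the lemma from which everything else follows. Observe that it assumes nothing about the upset $F$.

\begin{lemma}[Dichotomy] \label{lemma: dichotomy}
  Let $F$ be an upset of a distributive lattice $\alg{L}$, let $I$ be a non-empty ideal disjoint from $F$, and let $n \geq 0$. Then one of the following holds:
\begin{enumerate}[(a)]
  \item there is a homomorphism $h\colon \B{n+1} \to \alg{L}$ with $h^{-1}[F] = P_{n+1}$,
  \item there is a homomorphism $g\colon \alg{L} \to \B{n}$ with $F \subseteq g^{-1}[P_n] \subseteq \alg{L} \setminus I$.
\end{enumerate}
\end{lemma}

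\begin{proof}
  Enlarging $I$ only strengthens the conclusion, so by Zorn's lemma we may assume that $I$ is maximal among the ideals disjoint from $F$. Call a sequence $u_1, \dots, u_k$ of elements of $\alg{L} \setminus I$ \emph{independent} if $u_i \wedge u_j \in I$ for all $i \neq j$.

  Suppose first that there is an independent sequence $u_1, \dots, u_{n+1}$. The ideal generated by $I$ and $u_i$ meets $F$, so $c_i \vee u_i \in F$ for some $c_i \in I$. Let $b \in I$ be the join of all the elements $c_i$ and all the meets $u_i \wedge u_j$ with $i \neq j$. For $S \subseteq [n+1]$ put
\begin{align*}
  h(S) \assign b \vee \bigvee_{i \in S} u_i.
\end{align*}
  This map preserves joins. It preserves meets because, by distributivity and the choice of $b$,
\begin{align*}
  h(S) \wedge h(T) = b \vee \bigvee_{i \in S,\, j \in T} (u_i \wedge u_j) = h(S \cap T).
\end{align*}
  We have $h(\emptyset) = b \notin F$, while $h(S) \geq c_i \vee u_i \in F$ if $i \in S$. Thus (a) holds.

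  Otherwise there is a longest independent sequence $u_1, \dots, u_k$, where $0 \leq k \leq n$. For $x \in \alg{L}$ put
\begin{align*}
  g(x) \assign \set{i \in [k]}{x \wedge u_i \notin I} \in \B{n}.
\end{align*}
  This map preserves joins, since $(x \vee y) \wedge u_i = (x \wedge u_i) \vee (y \wedge u_i)$ lies in $I$ exactly when both $x \wedge u_i$ and $y \wedge u_i$ do. In particular $g(x \wedge y) \subseteq g(x) \cap g(y)$. If some $i \in g(x) \cap g(y)$ were not in $g(x \wedge y)$, then replacing $u_i$ by the two elements $x \wedge u_i$ and $y \wedge u_i$ would give a longer independent sequence. So $g$ preserves meets. Finally, $g(x) = \emptyset$ for $x \in I$, while $g(x) \neq \emptyset$ for $x \notin I$, or else we could append $x$ to the sequence. Thus $g^{-1}[P_n] = \alg{L} \setminus I \supseteq F$ and (b) holds.
\end{proof}

\begin{theorem}[Characterization of $n$-filters] \label{thm: characterization}
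  For an upset $F$ of a distributive lattice and $n \geq 0$, the following are equivalent:
\begin{enumerate}[(i)]
  \item $F$ is an $n$-filter,
  \item $P_{n+1}$ is not a homomorphic preimage of $F$,
  \item for each non-empty ideal $I$ disjoint from $F$, some homomorphic preimage of $P_n$ contains $F$ and is disjoint from $I$,
  \item $F$ is an intersection of homomorphic preimages of $P_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
  (i) $\Rightarrow$ (ii): Facts~\ref{fact: class} and~\ref{fact: not}. (ii) $\Rightarrow$ (iii): Lemma~\ref{lemma: dichotomy}. (iii) $\Rightarrow$ (iv): apply (iii) to the principal ideal of each element outside $F$. (iv) $\Rightarrow$ (i): Facts~\ref{fact: class} and~\ref{fact: union}.
\end{proof}

  The theory of prime $n$-filters is a special case.

\begin{corollary}[Prime $n$-filters] \label{cor: prime}
  For an upset $F$ of a distributive lattice $\alg{L}$ and $n \geq 1$, the following are equivalent:
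\begin{enumerate}[(i)]
  \item $F$ is a prime $n$-filter,
  \item $F$ is a homomorphic preimage of $P_n$,
  \item $F$ is a union of at most $n$ prime filters.
\end{enumerate}
\end{corollary}

\begin{proof}
  (i) $\Rightarrow$ (ii): if $F$ is total, use the constant map with value $[n]$. Otherwise apply Theorem~\ref{thm: characterization}(iii) to the ideal $\alg{L} \setminus F$. (ii) $\Rightarrow$ (iii): $g^{-1}[P_n]$ is the union of the prime filters $\set{x}{i \in g(x)}$ for $i \in [n]$. (iii) $\Rightarrow$ (i): a union of prime upsets is prime, and Fact~\ref{fact: union} applies.
\end{proof}

\begin{corollary}[Separation] \label{cor: separation}
  Let $n \geq 1$. If an $n$-filter on a distributive lattice is disjoint from an ideal $I$, then it is contained in a prime $n$-filter disjoint from $I$. An upset is an $n$-filter if and only if it is an intersection of prime $n$-filters.
\end{corollary}

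\begin{proof}
  If $I = \emptyset$, take the total upset. The rest is Theorem~\ref{thm: characterization} combined with Corollary~\ref{cor: prime}.
\end{proof}

\section{Filter classes over distributive lattices}

  The classes $\DL{0} \subsetneq \DL{1} \subsetneq \dots \subsetneq \DL{\infty}$ are finitary filter classes, the inclusions being strict by Facts~\ref{fact: union} and~\ref{fact: not}. The main theorem of~\cite{prenosil} says that there are no other non-trivial ones, and that even without finitarity any further non-trivial filter class must contain $\DL{\omega}$.

\begin{theorem}[Classification for distributive lattices] \label{thm: lattices}
  Let $\class{K}$ be a non-trivial filter class of upsets of distributive lattices. Then either $\class{K} = \DL{n}$ for some $n \geq 0$, or $\DL{\omega} \subseteq \class{K}$. If $\class{K}$ is finitary, then either $\class{K} = \DL{n}$ for some $n \geq 0$, or $\class{K} = \DL{\infty}$.
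\end{theorem}

\begin{proof}
  By Theorem~\ref{thm: characterization}(iv), $P_n \in \class{K}$ implies $\DL{n} \subseteq \class{K}$. Some $F \in \class{K}$ is not total, and mapping the one-element lattice $\B{0}$ to a point outside $F$ shows that $P_0 \in \class{K}$.

  Suppose that $P_n \in \class{K}$ and $P_{n+1} \notin \class{K}$ for some $n$. Then $P_{n+1}$ is not a homomorphic preimage of any member of $\class{K}$, so $\class{K} \subseteq \DL{n}$ by Theorem~\ref{thm: characterization}(ii). Hence $\class{K} = \DL{n}$.

  Otherwise $\class{K}$ contains every $P_n$, hence every $\DL{n}$, hence by Fact~\ref{fact: union} every finitely generated upset. This covers all upsets of finite lattices, so $\DL{\omega} \subseteq \class{K}$. Each upset is the directed union of the upsets generated by its finite subsets, so if $\class{K}$ is finitary, then $\class{K} = \DL{\infty}$.
\end{proof}

\section{Filter classes over Boolean algebras}

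  In this section upsets are non-empty, $n \geq 1$, and filter classes are defined using Boolean homomorphisms, preimages under which we call \emph{Boolean preimages}. The resulting analogues of $\DL{n}$, $\DL{\omega}$, and $\DL{\infty}$ are denoted $\BA{n}$, $\BA{\omega}$, and $\BA{\infty}$. By Fact~\ref{fact: class}, $\BA{n}$ is a finitary filter class. We only have to adjust the homomorphisms supplied by Theorem~\ref{thm: characterization} so that they preserve the bounds, and hence complements.

\begin{lemma}[Preserving the bounds] \label{lemma: bounds}
  Let $F$ be a non-empty upset of a Boolean algebra.
\begin{enumerate}[(i)]
  \item If $F$ is an $n$-filter, then it is an intersection of Boolean preimages of $P_n$.
  \item If $F$ is prime and not an $n$-filter, then $P_{n+1}$ is a Boolean preimage of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
  (i) By Theorem~\ref{thm: characterization}, $F$ is an intersection of upsets $g^{-1}[P_n]$ for lattice homomorphisms $g$. We may omit those which are total, so that $g(0) = \emptyset$. Since $1 \in F$, the set $g(1)$ is non-empty and there is a surjection $s\colon [n] \to g(1)$. Then $x \mapsto s^{-1}[g(x)]$ is a Boolean homomorphism into $\B{n}$ which gives the same preimage of $P_n$ as $g$.

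  (ii) By Theorem~\ref{thm: characterization}, $h^{-1}[F] = P_{n+1}$ for some lattice homomorphism $h$. Let $b \assign h(\emptyset) \notin F$ and $e_i \assign h(\{ i \}) \wedge \neg b$ for $i \in [n+1]$. The elements $e_i$ are pairwise disjoint. They lie in $F$, because $b \vee e_i = h(\{ i \}) \in F$ and $F$ is prime. Enlarge $e_{n+1}$ to $\neg (e_1 \vee \dots \vee e_n)$. Then $S \mapsto \bigvee_{i \in S} e_i$ is a Boolean homomorphism which sends each non-empty $S \subseteq [n+1]$ into $F$ and sends $\emptyset$ to $0 \notin F$.
\end{proof}

\begin{theorem}[Classification for Boolean algebras] \label{thm: boolean}
  Let $\class{K}$ be a non-trivial class of upsets of Boolean algebras which is generated by prime upsets, either as a filter class or as a finitary filter class. Then either $\class{K} = \BA{n}$ for some $n \geq 1$, or $\BA{\omega} \subseteq \class{K}$. In the latter case $\class{K} = \BA{\infty}$ if $\class{K}$ is finitary.
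\end{theorem}

\begin{proof}
  By Lemma~\ref{lemma: bounds}(i), $P_n \in \class{K}$ implies $\BA{n} \subseteq \class{K}$. Restricting a non-total member of $\class{K}$ to the subalgebra $\{ 0, 1 \}$ shows that $P_1 \in \class{K}$. If $P_n \in \class{K}$ and $P_{n+1} \notin \class{K}$ for some $n$, then by Lemma~\ref{lemma: bounds}(ii) all the prime generators of $\class{K}$ lie in the finitary filter class $\BA{n}$, so $\class{K} = \BA{n}$. Otherwise $\class{K}$ contains every non-empty finitely generated upset, and we conclude as in Theorem~\ref{thm: lattices}.
\end{proof}

  The proof also shows that these classes do occur. The prime upset $P_n$ generates $\BA{n}$, and the upsets $P_n$ for $n \geq 1$ together generate $\BA{\infty}$ as a finitary filter class.

\end{document}
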